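\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\norm}[1]{\Vert #1\Vert_\infty}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Ass}{Assumption}
\renewcommand{\theAss}{(\Alph{Ass})}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\sc\Large An Elementary Proof of the\\ Central Limit Theorem for Synchronized\\[1mm]
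Fleming-Viot Particle Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
In a synchronized Fleming-Viot particle system, $N$ copies of a killed Markov
process move independently, and the dead ones are branched on the survivors
whenever their number reaches $K$. C\'erou, Guyader and Rousset proved a central
limit theorem for this system when $K/N$ converges in $(0,1)$. We give a short
proof of their theorem which uses neither stochastic calculus nor a martingale
limit theorem. It consists in switching the branchings on one at a time, starting
from naive Monte Carlo. Given the past at a branching time, the estimators with
and without this branching are sums of independent variables with the same mean,
so that their characteristic functions asymptotically differ by an explicit
Gaussian factor.
\end{abstract}

\tableofcontents

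\section{Introduction}\label{sec:intro}

Consider a Markov process $X=(X_t)_{t\geq0}$ on $F\cup\{\partial\}$ which starts
in $F$ with law $\eta_0$ and is absorbed at the cemetery point $\partial\notin F$
at time $\tau_\partial\leq\infty$. Throughout, a test function is a bounded
measurable function $f:F\to\R$, extended by $f(\partial)=0$. The quantities to be
estimated are
$$
\gamma_t(f):=\E[f(X_t)]\qquad\text{and}\qquad
p_t:=\gamma_t(\un_F)=\P(\tau_\partial>t),
$$
at a fixed time $t=T$ such that $p_T>0$. The following algorithm was introduced
for this purpose by C\'erou, Guyader and Rousset~\cite{cgr}.

\begin{Def}[Synchronized Fleming-Viot particle system]\label{def:ips}
Let $1\leq K<N$. The particles $X^1_t,\dots,X^N_t$ obey the following rules.
\begin{itemize}
\item Their initial positions are independent with law $\eta_0$.
\item They move as independent copies of $X$ as long as fewer than $K$ of them
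are at $\partial$.
\item At the instant when $K$ of them are at $\partial$, called a branching time,
each dead particle independently chooses a survivor uniformly at random and takes
its position. The independent motion then resumes.
\end{itemize}
\end{Def}

We write $\tau_1,\tau_2,\dots$ for the successive branching times and $\calB_t$
for the number of them in $[0,t]$. With $\theta_N:=1-K/N$, the estimators are
$$
\gamma^N_t(f):=\theta_N^{\calB_t}\,\frac1N\sum_{n=1}^Nf(X^n_t)
\qquad\text{and}\qquad p^N_t:=\gamma^N_t(\un_F).
$$
The case $K=1$ is the classical Fleming-Viot particle system~\cite{bhim}, for
which an $L^2$-estimate is given in~\cite{v14} and a central limit theorem (CLT)
in~\cite{cdgr}. The regime $\theta_N\to\theta\in(0,1)$ arises in Adaptive
Multilevel Splitting, and the corresponding CLT is the main result of~\cite{cgr}.
The proof given there, which is the only one we know of, decomposes the error
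along $2N$ orthogonal local martingales and analyzes their quadratic variations.
As the jumps at branching times are not small, it then stretches time at each of
them in order to apply a functional martingale CLT.\medskip

Our aim is to obtain the same theorem, under the same assumptions, from the
simple Markov property and the Taylor expansion of a characteristic function. We
compare the system that is allowed $j$ branchings with the one that is allowed
only $j-1$. The fluctuations accumulated before $\tau_j$ are common to both, so
they cancel in the comparison. In particular, we never have to identify the
fluctuations of the system at a random time.\medskip

Several ingredients come from earlier work. Changing one source of randomness at
a time is the principle of Lindeberg's method~\cite{lindeberg}. Induction through
conditional characteristic functions is standard for discrete time particle
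filters, see~\cite{chopin,dm}, and we refer to~\cite{ddj,cg} for CLTs for adaptive
algorithms in discrete time. The conditional independence of the survivors at an
empirical quantile, and the conservation of the mean by branching, underlie the
analysis of splitting algorithms in~\cite{cdfg,bgglr}. Finally, we borrow
from~\cite{cgr} the ideas of deducing the convergence of the branching times from
an $L^2$-estimate, and of enclosing them between deterministic times so as to use
the continuity property of Lemma~\ref{lem:cont}. No result of these papers is
used below without proof.\medskip

Section~\ref{sec:result} states the assumptions and the theorem, which is proved
in Section~\ref{sec:proof}. Two routine verifications are postponed to
Section~\ref{sec:supp}.

\section{Main result}\label{sec:result}

\subsection{Assumptions}

The setting is that of~\cite{cgr}. The set $F$ is a measurable subset of a Polish
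space and, from every starting point, $X$ is a c\`adl\`ag time-homogeneous Markov
process. We denote its semi-group by $Q^tf(x):=\E_x[f(X_t)]$. This is jointly
measurable in $(t,x)$ by right continuity, and $\gamma_s(Q^{t-s}f)=\gamma_t(f)$
for $s\leq t$. The strong Markov property is not assumed.\medskip

We take $K=K_N$ such that $\theta_N\to\theta\in(0,1)$, where $p_T$ is not an
integer power of $\theta$. The integer $J:=\lfloor\log p_T/\log\theta\rfloor$,
called $j_{\max}$ in~\cite{cgr}, thus satisfies $\theta^{J+1}<p_T<\theta^J$.

\begin{Ass}\label{ass:A}
There is a space $\calD$ of test functions, containing $\un_F$, such that for
every starting point $x\in F$:
\begin{enumerate}[(i)]
\item $\P_x(\tau_\partial=t)=0$ for all $t\in[0,\infty)$;
\item for $\ph\in\calD$, the process $t\mapsto Q^{T-t}\ph(X_t)$ is c\`adl\`ag on
$[0,T]$, and the probability that it jumps at any given time is zero.
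\end{enumerate}
\end{Ass}

\begin{Ass}\label{ass:B}
Almost surely, $\calB_T<\infty$.
\end{Ass}

\begin{Ass}\label{ass:C}
For $1\leq j\leq J$, the equation $p_t=\theta^j$ has a unique solution~$t_j$.
\end{Ass}

We put $t_0:=0$, so that $t_0<t_1<\dots<t_J<T$. The asymptotic variance involves
the probability measures on $F\cup\{\partial\}$
$$
\eta_{t_j}:={\cal L}(X_{t_j}\,|\,\tau_\partial>t_j)\qquad\text{and}\qquad
\eta_T:={\cal L}(X_T\,|\,\tau_\partial>t_J).
$$
On test functions, $\gamma_{t_j}=\theta^j\eta_{t_j}$ and
$\gamma_T=\theta^J\eta_T$. For a probability measure $\mu$, we write
$\V_\mu(f):=\mu(f^2)-\mu(f)^2$.

\subsection{Main result}

Assumptions~\ref{ass:A}, \ref{ass:B} and~\ref{ass:C} are in force from now on. The
next three statements are those of~\cite[Section~2.2]{cgr}. The first one locates
the branching times.

\begin{Pro}\label{pro:quant}
As $N\to\infty$, $\tau_j\to t_j$ in probability for $1\leq j\leq J$, and
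$\P(\tau_{J+1}\leq T)\to0$.
\end{Pro}

\begin{The}\label{the:clt}
Let $\ph$ belong to the closure $\overline\calD$ of $\calD$ for the supremum
norm. Then
$$
\sqrt N\big(\gamma^N_T(\ph)-\gamma_T(\ph)\big)
\xrightarrow[N\to\infty]{d}\calN\big(0,\sigma_T^2(\ph)\big),
$$
where
\begin{align*}
\sigma_T^2(\ph):={}&\theta^{2J}\V_{\eta_T}(\ph)
+J(1/\theta-1)\theta^{2J}\eta_T(\ph)^2\\
&+\sum_{j=1}^J\big(\theta^{2j-1}-\theta^{2j+1}\big)\V_{\eta_{t_j}}(Q^{T-t_j}\ph).
\end{align*}
\end{The}

If $\psi:=\ph-\gamma_T(\ph)\un_F/p_T$, then $\gamma_T(\psi)=0$ and
$\gamma^N_T(\ph)/p^N_T-\gamma_T(\ph)/p_T=\gamma^N_T(\psi)/p^N_T$. Slutsky's lemma
therefore gives the fluctuations of the normalized estimator.

\begin{Cor}
We have $\sqrt N(p^N_T-p_T)\to\calN(0,\sigma_T^2(\un_F))$ in distribution and,
for $\ph\in\overline\calD$,
$$
\sqrt N\left(\frac{\gamma^N_T(\ph)}{p^N_T}-\frac{\gamma_T(\ph)}{p_T}\right)
\xrightarrow[N\to\infty]{d}\calN\big(0,\sigma_T^2(\psi)/p_T^2\big).
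$$
\end{Cor}

\section{Proof}\label{sec:proof}

\subsection{Overview}\label{sec:overview}

For $j\geq0$, let $Y^j=(Y^{j,1},\dots,Y^{j,N})$ be the particle system in which
only the first $j$ branchings are performed. Particles that die afterwards stay
dead. We construct these systems together, for all $t\geq 0$, and omit their
dependence on $N$.\medskip

The system $Y^0$ consists of $N$ independent copies of $X$, and $\tau_0:=0$. For
$j\geq1$, let $\tau_j\leq\infty$ be the first time after $\tau_{j-1}$ at which at
least $K$ particles of $Y^{j-1}$ are dead. Independent copies of $X$ almost
surely do not die simultaneously, by Assumption~\ref{ass:A}(i). On
$\{\tau_j<\infty\}$ there are thus exactly $N-K$ survivors, and we denote by
$\mu_j$ the empirical probability measure of their positions at time $\tau_j$.
The information available just before the $j$-th resampling is
$$
\calG_j:=\sigma\big(\tau_1,\dots,\tau_j,\,(Y^{j-1}_{t\wedge\tau_j})_{t\geq0}\big).
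$$
We set $Y^j:=Y^{j-1}$ on $[0,\tau_j)$. From time $\tau_j$ on, and conditionally
on everything constructed so far, the particles of $Y^j$ are independent copies
of $X$: the $N-K$ survivors start from their current positions, and the $K$
others have initial law $\mu_j$.\medskip

The system of Definition~\ref{def:ips} is the one that coincides with $Y^j$ on
$[0,\tau_{j+1})$ for every $j$. Hence the estimators
$$
\Gamma^j_t(f):=\theta_N^{\calB_t\wedge j}\,\frac1N\sum_{n=1}^Nf(Y^{j,n}_t)
$$
satisfy $\Gamma^j_t=\gamma^N_t$ on $\{\tau_{j+1}>t\}$, while $\Gamma^0_t$ is the
naive Monte Carlo estimator. Section~\ref{sec:one} computes the means and
variances of $\Gamma^{j-1}_t(f)$ and $\Gamma^j_t(f)$ given $\calG_j$. This gives
an $L^2$-estimate (Section~\ref{sec:L2}), from which we obtain the limits of the
conditional variances (Section~\ref{sec:emp}). The CLT then passes from
$\Gamma^{j-1}_T$ to $\Gamma^j_T$ (Section~\ref{sec:end}).

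\subsection{The effect of one branching}\label{sec:one}

The law of $Y^j$ given $\calG_j$ is known by construction. That of $Y^{j-1}$ is
the expected one, as we check in Section~\ref{sec:markov}.

\begin{Lem}\label{lem:markov}
Given $\calG_j$, on $\{\tau_j<\infty\}$, the paths
$(Y^{j-1,n}_{\tau_j+s})_{s\geq0}$, $1\leq n\leq N$, are independent copies of $X$
started from the points $Y^{j-1,n}_{\tau_j}$.
\end{Lem}

\begin{Lem}\label{lem:one}
Let $f$ be a test function, $t\geq0$ and $j\geq1$. On $\{\tau_j>t\}$,
$\Gamma^{j-1}_t(f)$ and $\Gamma^j_t(f)$ are equal and $\calG_j$-measurable. On
$\{\tau_j\leq t\}$, each of them is, given $\calG_j$, a sum of $N$ independent
variables bounded by $\norm f/N$. On the latter event, with
$h:=Q^{t-\tau_j}f$ and $w:=Q^{t-\tau_j}(f^2)-h^2\geq0$,
\begin{align}
\E[\Gamma^{j-1}_t(f)\,|\,\calG_j]&=\E[\Gamma^j_t(f)\,|\,\calG_j]
=\theta_N^j\,\mu_j(h),\label{eq:mean}\\
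N\,\V(\Gamma^{j-1}_t(f)\,|\,\calG_j)&=\theta_N^{2j-1}\mu_j(w),\label{eq:off}\\
N\,\V(\Gamma^j_t(f)\,|\,\calG_j)&=\theta_N^{2j}\mu_j(w)
+(1-\theta_N)\theta_N^{2j}\,\V_{\mu_j}(h).\label{eq:on}
\end{align}
\end{Lem}

\begin{proof}
The first two assertions follow from the construction and
Lemma~\ref{lem:markov}. On $\{\tau_j\leq t\}$, consider the value of $f$ on a
particle at time $t$. For a survivor located at $x$ at time $\tau_j$, it has
conditional mean $h(x)$ and variance $w(x)$. For a resampled particle, it has
mean $\mu_j(h)$ and variance $\mu_j(w)+\V_{\mu_j}(h)$. It remains to add up:
$\Gamma^{j-1}_t$ gives weight $\theta_N^{j-1}/N$ to each of the $\theta_NN$
survivors, whereas $\Gamma^j_t$ gives weight $\theta_N^j/N$ to each of them and to
each of the $(1-\theta_N)N$ resampled particles.
\end{proof}

\subsection{$L^2$-estimate}\label{sec:L2}

\begin{Pro}\label{pro:L2}
For every test function $f$, every $t\geq0$ and every $j\geq0$,
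$$
\E[\Gamma^j_t(f)]=\gamma_t(f)\qquad\text{and}\qquad
\V(\Gamma^j_t(f))\leq\frac{3\norm f^2}{2N}.
$$
\end{Pro}

\begin{proof}
For $j=0$, the mean is $\gamma_t(f)$ and the variance is at most $\norm f^2/N$.
By Lemma~\ref{lem:one}, $\Gamma^{j-1}_t(f)$ and $\Gamma^j_t(f)$ have the same
conditional mean given $\calG_j$. So they have the same mean, and their variances
differ by the expected difference of their conditional variances. By
\eqref{eq:off} and~\eqref{eq:on},
$$
\V(\Gamma^j_t(f))-\V(\Gamma^{j-1}_t(f))
\leq(1-\theta_N)\theta_N^{2j}\,\norm f^2/N,
$$
and $\sum_{j\geq1}(1-\theta_N)\theta_N^{2j}=\theta_N^2/(1+\theta_N)\leq1/2$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:quant}}]
If $t<\tau_j$, fewer than $K$ particles of $Y^{j-1}_t$ are dead and the weights
are at least $\theta_N^{j-1}/N$. If $t\geq\tau_j$, at least $K$ are dead and the
weights equal $\theta_N^{j-1}/N$. Therefore
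$$
\{\tau_j\leq t\}=\{\Gamma^{j-1}_t(\un_F)\leq\theta_N^j\}.
$$
By Proposition~\ref{pro:L2}, the probability of this event tends to $0$ if
$p_t>\theta^j$ and to $1$ if $p_t<\theta^j$. We conclude with
Assumption~\ref{ass:C} and the inequality $p_T>\theta^{J+1}$.
\end{proof}

\subsection{Convergence of empirical measures at branching times}\label{sec:emp}

Fix $\ph\in\overline\calD$ and set, for $0\leq t\leq T$,
$$
h_t:=Q^{T-t}\ph\qquad\text{and}\qquad g(t):=\gamma_t(h_t^2).
$$

\begin{Lem}\label{lem:cont}
The function $g$ is continuous.
\end{Lem}

\begin{proof}
If $\ph\in\calD$, then $s\mapsto h_s(X_s)$ is almost surely continuous at any
given $t$ by Assumption~\ref{ass:A}(ii), and dominated convergence applies.
Replacing $\ph$ with $\psi$ changes $g$ by at most
$\norm{\ph-\psi}\norm{\ph+\psi}$, uniformly in $t$, so continuity extends to
$\overline\calD$.
\end{proof}

In the next lemma, the left-hand sides are set to $0$ when $\tau_j>t$ and
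$\tau_j>T$ respectively. These events have vanishing probability.

\begin{Lem}\label{lem:emp}
Let $1\leq j\leq J$. For every test function $f$ and every $t\in(t_j,T]$,
\begin{equation}\label{eq:lin}
\theta_N^j\,\mu_j(Q^{t-\tau_j}f)\xrightarrow[N\to\infty]{L^1}\gamma_t(f).
\end{equation}
Moreover,
\begin{equation}\label{eq:quad}
\theta_N^j\,\mu_j(h_{\tau_j}^2)\xrightarrow[N\to\infty]{L^1}g(t_j).
\end{equation}
\end{Lem}

\begin{proof}
By~\eqref{eq:mean}, the left-hand side of~\eqref{eq:lin} is
$\un_{\tau_j\leq t}\,\E[\Gamma^j_t(f)\,|\,\calG_j]$, so \eqref{eq:lin} follows from
Propositions~\ref{pro:L2} and~\ref{pro:quant}.\medskip

For~\eqref{eq:quad}, take $t_{j-1}<a<t_j<b\leq T$. The event
$A:=\{\tau_{j-1}\leq a<\tau_j\leq b\}$ belongs to $\calG_j$, and $\P(A)\to1$.
By~\eqref{eq:lin}, $\theta_N^j\mu_j(Q^{b-\tau_j}(h_b^2))$ tends to $g(b)$, so we
only have to control, on $A$, the difference
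$$
D:=\theta_N^j\,\mu_j\big(Q^{b-\tau_j}(h_b^2)-h_{\tau_j}^2\big).
$$
Let $L^n_s:=h_s(Y^{j-1,n}_s)$. On $A$, we have $h_{\tau_j}=Q^{b-\tau_j}h_b$ and
$L^n_a$ is $\calG_j$-measurable. Lemma~\ref{lem:markov} thus gives, on $A$,
$$
0\leq D=\frac{\theta_N^{j-1}}N\sum_{n=1}^N\V(L^n_b\,|\,\calG_j)
\leq\frac{\theta_N^{j-1}}N\sum_{n=1}^N\E\big[(L^n_b-L^n_a)^2\,\big|\,\calG_j\big].
$$
We integrate over $A$ and then enlarge $A$ to $\{\tau_{j-1}\leq a\}$. Given the
past at time $\tau_{j-1}$, the particles of $Y^{j-1}$ are copies of $X$, to which
we apply the Markov property at time $a$. With $f:=Q^{b-a}(h_b^2)-h_a^2\geq0$,
this yields
\begin{align*}
\E[\un_AD]&\leq\E\Big[\un_{\tau_{j-1}\leq a}\,\frac{\theta_N^{j-1}}N
\sum_{n=1}^N(L^n_b-L^n_a)^2\Big]\\
&=\E\big[\un_{\tau_{j-1}\leq a}\,\Gamma^{j-1}_a(f)\big]
\leq\gamma_a(f)=g(b)-g(a),
\end{align*}
by the unbiasedness in Proposition~\ref{pro:L2}. All the variables being bounded,
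we get
$$
\limsup_{N\to\infty}\E\big|\theta_N^j\mu_j(h_{\tau_j}^2)-g(t_j)\big|
\leq g(b)-g(a)+|g(b)-g(t_j)|.
$$
By Lemma~\ref{lem:cont}, this bound tends to $0$ as $a$ and $b$ tend to $t_j$.
\end{proof}

\subsection{Proof of the main result}\label{sec:end}

Write $m:=\gamma_T(\ph)$, $q:=\gamma_T(\ph^2)$ and
$Z_j:=\sqrt N(\Gamma^j_T(\ph)-m)$. By Proposition~\ref{pro:quant},
$\gamma^N_T=\Gamma^J_T$ with probability tending to $1$, so it suffices to find
the limit law of $Z_J$. The CLT for i.i.d.\ variables shows that $Z_0$ converges
in distribution to $\calN(0,q-m^2)$.\medskip

Let $1\leq j\leq J$. By Lemma~\ref{lem:one}, $Z_{j-1}$ and $Z_j$ have a common
conditional mean $M_j$ given $\calG_j$. Lemma~\ref{lem:emp} gives
$$
\theta_N^j\mu_j(h_{\tau_j})\to m,\qquad
\theta_N^j\mu_j(Q^{T-\tau_j}(\ph^2))\to q,\qquad
\theta_N^j\mu_j(h_{\tau_j}^2)\to g(t_j).
$$
Inserting these limits in~\eqref{eq:off} and~\eqref{eq:on}, we obtain
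\begin{align*}
\V(Z_{j-1}\,|\,\calG_j)&\xrightarrow[N\to\infty]{\P}
u_j:=\theta^{j-1}(q-g(t_j)),\\
\V(Z_j\,|\,\calG_j)&\xrightarrow[N\to\infty]{\P}
v_j:=\theta^j(q-g(t_j))+(1-\theta)s_j,
\end{align*}
where $s_j:=\theta^jg(t_j)-m^2=\theta^{2j}\V_{\eta_{t_j}}(h_{t_j})$.\medskip

Given $\calG_j$, each of $Z_{j-1}-M_j$ and $Z_j-M_j$ is a sum of $N$ independent
centered variables bounded by $2\norm\ph/\sqrt N$ (all zero if $\tau_j>T$). We
apply to these sums the usual expansion of the characteristic function, recalled
in Lemma~\ref{lem:cf}, multiply by $e^{i\lambda M_j}$ and take expectations. By
bounded convergence, for every $\lambda\in\R$,
\begin{align*}
\E[e^{i\lambda Z_{j-1}}]&=e^{-\lambda^2u_j/2}\,\E[e^{i\lambda M_j}]+o(1),\\
\E[e^{i\lambda Z_j}]&=e^{-\lambda^2v_j/2}\,\E[e^{i\lambda M_j}]+o(1).
\end{align*}
The unknown factor $\E[e^{i\lambda M_j}]$ can now be eliminated:
$$
\E[e^{i\lambda Z_j}]=e^{-\lambda^2(v_j-u_j)/2}\,\E[e^{i\lambda Z_{j-1}}]+o(1).
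$$
After $J$ steps, L\'evy's continuity theorem shows that $Z_J$ converges in
distribution to $\calN(0,\sigma^2)$, with
$\sigma^2:=q-m^2+\sum_{j=1}^J(v_j-u_j)$.\medskip

It remains to identify $\sigma^2$. Since $\theta^jg(t_j)=s_j+m^2$,
$$
v_j-u_j=(\theta^j-\theta^{j-1})q+(1/\theta-1)m^2+(1/\theta-\theta)s_j.
$$
The terms in $q$ telescope, and we are left with
$$
\sigma^2=(\theta^Jq-m^2)+J(1/\theta-1)m^2+(1/\theta-\theta)\sum_{j=1}^Js_j.
$$
As $m=\theta^J\eta_T(\ph)$ and $q=\theta^J\eta_T(\ph^2)$, these are the three
terms of $\sigma_T^2(\ph)$. This proves Theorem~\ref{the:clt}.\qed

\begin{Rem}
Assumption~\ref{ass:B} only served to define $\gamma^N_T$ on the event
$\{\tau_{J+1}\leq T\}$, whose probability vanishes. Assumption~\ref{ass:A}(ii) only served
to make $g$ continuous at $t_1,\dots,t_J$. The CLT therefore holds for every test
function $\ph$ with this last property.
\end{Rem}

\section{Supplementary material}\label{sec:supp}

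\subsection{The Markov property at a branching time}\label{sec:markov}

The simple Markov property suffices for Lemma~\ref{lem:markov} because, for a
survivor, $\tau_j$ is the killing time of another particle.

\begin{proof}[{\bf Proof of Lemma~\ref{lem:markov}}]
On $\{\tau_{j-1}<\infty\}$, condition on $\tau_1,\dots,\tau_{j-1}$ and on the path
of $Y^{j-1}$ on $[0,\tau_{j-1}]$, and take $\tau_{j-1}$ as the origin of time. We
are reduced to independent copies $\xi=(\xi^1,\dots,\xi^N)$ of $X$, started from
points of $F$, and to the $K$-th smallest of their killing times
$\zeta_1,\dots,\zeta_N$, which we call $\tau$. For a set $S$ of $N-K$ indices, let
$$
\tau_S:=\max_{n\notin S}\zeta_n\qquad\text{and}\qquad
E_S:=\{\tau_S<\infty,\ \xi^n_{\tau_S}\in F\text{ for all }n\in S\}.
$$
The finite $\zeta_n$ are almost surely distinct, so the events $E_S$ partition
$\{\tau<\infty\}$ up to a null set, and $\tau=\tau_S$ on $E_S$. Given
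$(\xi^n)_{n\notin S}$, the time $\tau_S$ is a constant, the paths
$(\xi^n)_{n\in S}$ are still independent copies of $X$, and $E_S$ depends only on
their values at $\tau_S$. The other paths stay at $\partial$ from $\tau_S$ on. For
bounded measurable functionals $\Phi,\Psi_1,\dots,\Psi_N$, the simple Markov
property at $\tau_S$ therefore gives
$$
\E\Big[\un_{E_S}\Phi(\tau,\xi_{\cdot\wedge\tau})
\prod_{n=1}^N\Psi_n(\xi^n_{\tau+\cdot})\Big]
=\E\Big[\un_{E_S}\Phi(\tau,\xi_{\cdot\wedge\tau})
\prod_{n=1}^N\E_{\xi^n_\tau}[\Psi_n(X)]\Big].
$$
Summing over $S$ completes the proof.
\end{proof}

\subsection{Characteristic functions of sums}

\begin{Lem}\label{lem:cf}
Let $W$ be the sum of independent centered variables $W_1,\dots,W_N$ such that
$|W_n|\leq c/\sqrt N$. For every $\lambda\in\R$,
$$
\Big|\E[e^{i\lambda W}]-e^{-\lambda^2\V(W)/2}\Big|
\leq\frac{|\lambda c|^3}{6\sqrt N}+\frac{(\lambda c)^4}{8N}.
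$$
\end{Lem}

\begin{proof}
Let $x_n:=\lambda^2\V(W_n)/2$. By Taylor's formula,
$$
\big|\E[e^{i\lambda W_n}]-(1-x_n)\big|\leq\frac{|\lambda c|^3}{6N^{3/2}}
\qquad\text{and}\qquad
\big|e^{-x_n}-(1-x_n)\big|\leq\frac{(\lambda c)^4}{8N^2}.
$$
The claim follows from $|\prod_nz_n-\prod_nz'_n|\leq\sum_n|z_n-z'_n|$, which holds
for complex numbers of modulus at most $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bgglr}
C.-E. Br\'ehier, M. Gazeau, L. Gouden\`ege, T. Leli\`evre, and M. Rousset.
Unbiasedness of some generalized adaptive multilevel splitting algorithms.
\emph{Ann. Appl. Probab.}, 26(6):3559--3601, 2016.

\bibitem{bhim}
K. Burdzy, R. Ho{\l}yst, D. Ingerman, and P. March.
Configurational transition in a Fleming-Viot-type model and probabilistic
interpretation of Laplacian eigenfunctions.
\emph{J. Phys. A}, 29(11):2633--2642, 1996.

\bibitem{cdfg}
F. C\'erou, P. Del Moral, T. Furon, and A. Guyader.
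Sequential Monte Carlo for rare event estimation.
\emph{Stat. Comput.}, 22(3):795--808, 2012.

\bibitem{cdgr}
F. C\'erou, B. Delyon, A. Guyader, and M. Rousset.
A central limit theorem for Fleming-Viot particle systems.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(1):637--666, 2020.

\bibitem{cg}
F. C\'erou and A. Guyader.
Fluctuation analysis of adaptive multilevel splitting.
\emph{Ann. Appl. Probab.}, 26(6):3319--3380, 2016.

\bibitem{cgr}
F. C\'erou, A. Guyader, and M. Rousset.
On synchronized Fleming-Viot particle systems.
\emph{Theory Probab. Math. Statist.}, 102:45--71, 2020. arXiv:1911.05366.

\bibitem{chopin}
N. Chopin.
Central limit theorem for sequential Monte Carlo methods and its application to
Bayesian inference.
\emph{Ann. Statist.}, 32(6):2385--2411, 2004.

\bibitem{ddj}
P. Del Moral, A. Doucet, and A. Jasra.
On adaptive resampling strategies for sequential Monte Carlo methods.
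\emph{Bernoulli}, 18(1):252--278, 2012.

\bibitem{dm}
R. Douc and E. Moulines.
Limit theorems for weighted samples with applications to sequential Monte Carlo
methods.
\emph{Ann. Statist.}, 36(5):2344--2376, 2008.

\bibitem{lindeberg}
J. W. Lindeberg.
Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung.
\emph{Math. Z.}, 15:211--225, 1922.

\bibitem{v14}
D. Villemonais.
General approximation method for the distribution of Markov processes conditioned
not to be killed.
\emph{ESAIM Probab. Stat.}, 18:441--467, 2014.

\end{thebibliography}

\end{document}
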